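\documentclass{amsart}
\usepackage{amssymb, colonequals, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\cd{\operatorname{cd}}
\def\Spec{\operatorname{Spec}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\calI{\mathcal{I}}
\def\calJ{\mathcal{J}}
\def\calL{\mathcal{L}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calQ{\mathcal{Q}}
\def\calS{\mathcal{S}}

\begin{document}

\title[Complete intersections up to a finite cover]{Connected space curves are set-theoretic complete intersections up to a finite cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

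\begin{abstract}
Let $X$ be a connected curve in $\mathbb{P}^3$ over an algebraically closed field. It is an old open problem whether $X$ is the intersection of two surfaces. We prove that this holds up to a finite cover: there is a smooth threefold, finite over $\mathbb{P}^3$, in which the full inverse image of $X$ is the set-theoretic intersection of two ample divisors. We deduce that $X$ is defined by a form $F$ together with one homogeneous element of the normalization of the coordinate ring of $F=0$, and give an analogue of this for curves in $\mathbb{P}^n$. The characteristic is arbitrary, and $X$ may be singular or reducible.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a closed subscheme of $\PP^n$ over an algebraically closed field, with ideal sheaf $\calI$, and write $X_t$ for the thickening defined by $\calI^t$. If $X$ has the same support as a complete intersection, the Koszul and \v Cech complexes give vanishing theorems for a cofinal family of thickenings of $X$, and for the complement of $X$. Much of this vanishing is known even when no such equations are available. For thickenings, see the work of Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite{BBLSZ1, BBLSZ2}. For the complement, writing $\cd$ for coherent cohomological dimension, one has Hartshorne's second vanishing theorem:

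\begin{theorem}\cite[Theorem~7.5]{CDAV}
\label{theorem:hartshorne}
A closed subset $X$ of $\PP^n$, where $n\ge2$, satisfies $\cd(\PP^n\smallsetminus X)\le n-2$ if and only if it is connected and of positive dimension.
\end{theorem}

Thus the complement of a connected curve $X\subset\PP^3$ has the cohomological dimension of a union of two affine open sets. It is such a union precisely when $X$ is the set-theoretic intersection of two surfaces. Whether this is always so is a problem that goes back to work of Kronecker; see \cite{HP} for the history. Three surfaces suffice \cite{Kneser, EE}. In positive characteristic, two suffice for monomial curves and for smooth curves having a cuspidal projection \cite{Ferrand:p, Hartshorne:p, Moh}, and the affine version was settled in \cite{CN}. In characteristic zero there are restrictions on the possible surfaces \cite{Jaffe}, but the literature leaves open even the case of the rational quartic; see \cite{Quartic} for recent lower bounds on the degrees.

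We show that the problem has a positive answer, for every connected curve, if one may pass to a finite cover of $\PP^3$:

\begin{theorem}
\label{theorem:cover}
Let $X$ be a connected curve in $\PP^3$ over an algebraically closed field. Then there exist a smooth projective threefold $V$, a finite surjective morphism $\pi\colon V\to\PP^3$, and effective ample divisors $D_1$ and $D_2$ on $V$, such that
\[
\pi^{-1}(X)\ =\ D_1\cap D_2
\]
as sets. One may take $V$ to be a $\PP^2$-bundle over a curve, $D_1$ to be irreducible, and $D_2$ to be a member of $|\pi^*\calO(m)|$ for some $m\ge1$.
\end{theorem}

It is easy to arrange that one component of $\pi^{-1}(X)$ is a complete intersection; the theorem concerns the entire inverse image. It follows that a finite cover of $\PP^3\smallsetminus X$ is a union of two affine open sets. This explains Theorem~\ref{theorem:hartshorne} for $\PP^3$ by means of equations, and shows that no obstruction which persists on finite covers can give a negative answer to the classical problem. Taking a norm, we obtain a statement with no cover of the ambient space:

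\begin{theorem}
\label{theorem:normalization}
Let $R$ be the homogeneous coordinate ring of $\PP^3$ over an algebraically closed field, and $I$ the ideal of a connected curve. Then there exist an irreducible form $F\in I$, and a homogeneous element $G$ in the normalization $S$ of $R/(F)$, such that
\[
\sqrt{IS}\ =\ \sqrt{GS}.
\]
\end{theorem}

The classical problem asks for the same conclusion with $G$ in $R/(F)$.

Finite covers are familiar in positive characteristic as a means of killing cohomology \cite{HH}. In characteristic zero the trace prevents this, and the cover plays a different role here. On it, the curve becomes a union of cross-sections of a projective bundle, so every line bundle on a component extends to the ambient threefold. This leaves enough room to adjoin the components one at a time, using Serre vanishing and Riemann--Roch on curves.

Corollary~\ref{corollary:Pn} extends Theorem~\ref{theorem:normalization} to curves in $\PP^n$, and Corollary~\ref{corollary:thickenings} is a vanishing theorem for thickenings of space curves. Remark~\ref{remark:limits} records what is not proved here. Example~\ref{example:quartic} illustrates Theorem~\ref{theorem:normalization}, and Examples~\ref{example:disconnected} and~\ref{example:surface} concern the hypotheses.

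\section{Preliminaries}
\label{section:prelim}

We work over an algebraically closed field $\FF$. A \emph{curve} in a variety is a closed subset of pure dimension one. Inverse images of closed subsets are taken as sets, and $Z(f,h)$ denotes the set of common zeros of sections $f$ and $h$ of line bundles.

Let $\pi\colon V\to\PP^3$ be finite and surjective, with $V$ smooth and irreducible, and let $X\subset\PP^3$ be a curve. Since $\pi$ is flat, each component of $\pi^{-1}(X)$ maps onto a component of $X$. The Fulton--Hansen theorem \cite{FH} says that if a morphism from an irreducible projective variety to $\PP^n\times\PP^n$ has image of dimension greater than $n$, then the inverse image of the diagonal is connected. Applying it to the product of $V$ with each component of $X$, one sees that $\pi^{-1}(X)$ is connected whenever $X$ is.

The letter $B$ denotes a smooth connected projective curve, and $\gamma$ its genus. A \emph{cover} of $B$ is a nonconstant morphism to $B$ from another such curve. We use the following standard facts about a line bundle $A$ on $B$.
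\begin{enumerate}
\item[(a)] If $E$ is an effective divisor and $\deg A\ge\deg E+2\gamma$, then every section of $A|_E$ extends to $B$. In particular, $A$ is globally generated if $\deg A>2\gamma$.
\item[(b)] If $k\ge1$ divides $\deg A$, then $A$ has a $k$-th root, since the Jacobian is divisible.
\item[(c)] Fix a vector bundle $\calN$ of rank two. If $\deg A$ is large enough, then $A$ is a quotient of $\calN$. Indeed, $\calN^\vee\otimes A$ is then globally generated, so a general section has no zeros.
\item[(d)] If $\deg A>0$, then on some cover $A$ becomes isomorphic to $\psi^*\calO(3)$ for a nonconstant morphism $\psi$ to $\PP^1$. To see this, write $A^N=\varphi^*\calO(1)$ with $\varphi\colon B\to\PP^1$, and pull back along an endomorphism of $\PP^1$ of degree $3N$. Then $A\otimes\psi^*\calO(-3)$ is torsion, and becomes trivial on a further cover.
\end{enumerate}

By a \emph{family of planes} we mean a subbundle $\calS\subset\calO_B^4$ of rank three, such that the corresponding planes $\Pi_b\subset\PP^3$, for $b\in B$, have no common point. Its total space
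\[
V\ \colonequals\ \{(b,x)\in B\times\PP^3 \mid x\in\Pi_b\}
\]
is a $\PP^2$-bundle $\rho\colon V\to B$. The projection $\pi\colon V\to\PP^3$ is finite, since its fibers are proper closed subsets of $B$, and hence it is surjective. A family of planes pulls back to a family of planes on any cover of $B$. Set
\[
\calO(m,A)\ \colonequals\ \pi^*\calO(m)\otimes\rho^*A.
\]
This line bundle is ample if $m>0$ and $\deg A\ge0$. When $m>0$, we say that a section of it has \emph{degree} $m$ and \emph{slope} $(\deg A)/m$. A \emph{defining pair} for a curve $Y\subset V$ is a pair of sections $f,h$, each of positive degree and positive slope, with $Z(f,h)=Y$. Replacing $f$ and $h$ by powers does not change their slopes, so their degrees may be assumed equal and large. Defining pairs pull back to defining pairs under covers of $B$.

A \emph{cross-section} $\Sigma\subset V$ is the image of a section of $\rho$. It corresponds to a line subbundle $\calL\subset\calS$, and is the zero scheme of the natural map
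\[
\pi^*\calO(-1)\to\rho^*\calN,\qquad\text{where }\calN\colonequals\calS/\calL.
\]
Suppose $0\to M'\to\calN\to M\to0$ is exact, with $M$ and $M'$ line bundles. Composing the natural map with $\calN\to M$ gives a section $g$ of $\calO(1,M)$, whose zero scheme is a $\PP^1$-bundle $\Xi$ over $B$. On $\Xi$, the natural map gives a section $\sigma$ of $\calO(1,M')|_\Xi$, whose zero scheme is $\Sigma$.

\begin{lemma}
\label{lemma:glue}
Let $L$ be an ample line bundle on $V$, and let $W$ and $W'$ be closed subschemes. For all $N\gg0$, any sections of $L^N|_W$ and $L^N|_{W'}$ that agree on the scheme $W\cap W'$ are the restrictions of one global section of $L^N$.
\end{lemma}

\begin{proof}
The sections glue over the subscheme defined by $\calI_W\cap\calI_{W'}$. Apply Serre vanishing to this ideal sheaf.
\end{proof}

The next lemma moves a line bundle on $B$ from one equation to the other.

\begin{lemma}
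\label{lemma:twist}
For $i=1,2$, let $f_i$ be a section of $\calO(m,A_i)$, where $m>0$. Let $C$ be a line bundle on $B$, and let $\alpha_i$ be sections of $C\otimes A_i^{-1}$ with no common zero. Set
\[
f\colonequals\alpha_1f_1+\alpha_2f_2\ \in\ H^0(V,\calO(m,C))
\qquad\text{and}\qquad
C'\colonequals A_1\otimes A_2\otimes C^{-1}.
\]
Then, on the zero scheme of $f$, there is a section $\xi$ of $\calO(m,C')$ whose zero set is $Z(f_1,f_2)$. If $\deg C'\ge0$, a power of $\xi$ extends to a section $h$ on $V$, and $Z(f,h)=Z(f_1,f_2)$.
\end{lemma}

\begin{proof}
On the zero scheme of $f$, the sections $f_1/\alpha_2$ and $-f_2/\alpha_1$ agree where both are defined. They glue to a section $\xi$ with $f_1=\alpha_2\xi$ and $f_2=-\alpha_1\xi$. The last assertion follows from Lemma~\ref{lemma:glue}, with $W'$ empty.
\end{proof}

\section{Proofs of the theorems, and applications}

In the first two statements, $V$ is the total space of a family of planes. The main step is the following:

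\begin{proposition}
\label{proposition:adjoin}
Let $Y\subset V$ be a curve that has a defining pair, and let $\Sigma$ be a cross-section that meets $Y$. Then, after pulling back to a cover of $B$, the curve $Y\cup\Sigma$ has a defining pair.
\end{proposition}

The proof is built on an elementary identity: if $h=\ell_1g_1+\ell_2g_2$, then
\[
Z(fg_1+h\ell_2,\ fg_2-h\ell_1)\ =\ Z(f,h)\cup Z(g_1,g_2).
\]
Determinantal devices of this kind are known from the work of Barile, Barile--Terai, and Kimura on monomial ideals \cite{Barile, BT, Kimura}. There are two obstacles to using it here. First, one of the equations of $Y$ must vanish on $\Sigma$; this is arranged in Lemma~\ref{lemma:vanish} below. Second, the terms being added must be sections of the same line bundle. We achieve this by choosing a suitable quotient of the normal bundle of $\Sigma$, in the spirit of Ferrand's doubling construction \cite{Ferrand}. The second equation of $\Sigma$ then exists only on the zero scheme of the first, but this turns out to be enough.

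\begin{proof}
We may assume that $\Sigma\not\subset Y$. By Lemma~\ref{lemma:vanish}, the curve $Y$ has a defining pair $f,h$, consisting of sections of
\[
L\colonequals\calO(m,A)\qquad\text{and}\qquad L'\colonequals\calO(m,A')
\]
respectively, such that $h$ vanishes on $\Sigma$ and $\deg A>\deg A'>0$. Raising $f$ and $h$ to the same large power, we may assume that
\begin{equation}
\label{equation:room}
m\ge3\qquad\text{and}\qquad(m-1)\deg A'>\deg A.
\end{equation}
Let $\calN$ be the rank two bundle attached to $\Sigma$ in \S\ref{section:prelim}, and set $\Delta\colonequals\det\calN$. After passing to a cover of $B$, the degrees of $A$, $A'$, and $\Delta$ are divisible by $m-2$. These data are now fixed.

Let $k$ be a large integer. By (b), there is a line bundle $M$ on $B$ with
\[
M^{m-2}\ \cong\ A^{2k-1}\otimes(A')^{-2k}\otimes\Delta^{m-1}.
\]
As $k$ tends to infinity, one has
\begin{align*}
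\deg M\ &=\ \frac{2k\,(\deg A-\deg A')}{m-2}+O(1),\\
\deg\big((A')^{2k}\otimes M^{-1}\big)\ &=\ \frac{2k\,\big((m-1)\deg A'-\deg A\big)}{m-2}+O(1).
\end{align*}
Both tend to infinity, the second by \eqref{equation:room}. Moreover, $L^2\otimes(L')^{-1}$ is ample. By (c) and Serre vanishing, we may thus fix $k\ge m$ such that both degrees are positive, $M$ is a quotient of $\calN$, and
\begin{equation}
\label{equation:H1}
H^1\big(V,\ L^{2k-1}\otimes(L')^{-k}\big)\ =\ 0.
\end{equation}

The kernel of $\calN\to M$ is $M'\cong\Delta\otimes M^{-1}$. The choice of $M$ gives an isomorphism
\begin{equation}
\label{equation:balance}
L^{2k-1}\otimes\calO(1,M)\otimes\calO(1,M')^{m-1}\ \cong\ (L')^{2k},
\end{equation}
which we fix. Let $g$, $\Xi$, and $\sigma$ be as in \S\ref{section:prelim}. Since $h$ vanishes on $\Sigma$, the quotient $h^k/\sigma^{m-1}$ is a regular section on $\Xi$ of
\[
(L')^k\otimes\calO(1,M')^{1-m}\ \cong\ L^{2k-1}\otimes(L')^{-k}\otimes\calO_V(\Xi).
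\]
By \eqref{equation:H1}, it extends to a section $\ell$ on $V$. Set
\[
f'\ \colonequals\ f^{2k-1}g+h^k\ell.
\]
This is a section of $L^{2k-1}\otimes\calO(1,M)$, so it has positive degree and positive slope. Let $W$ be its zero scheme.

We construct the second equation on $W$. On an affine open subset of $V$, choose a section $s$ of $\calO(1,M')^{m-1}$ that restricts to $\sigma^{m-1}$ on $\Xi$. There is then a unique local section $\ell'$ with
\[
h^k\ =\ \ell s+\ell'g.
\]
Using \eqref{equation:balance}, set
\[
\xi\ \colonequals\ h^k\ell'-f^{2k-1}s.
\]
Any other choice of $s$ has the form $s+cg$; it changes $\ell'$ to $\ell'-c\ell$, and $\xi$ to $\xi-cf'$. The local sections $\xi$ therefore glue to a section over $W$ of
\[
(L')^{2k}\otimes\calO(1,M)^{-1}\ =\ \calO\big(2km-1,\ (A')^{2k}\otimes M^{-1}\big).
\]

We claim that the zero set of $\xi$ in $W$ is $Y\cup\Sigma$. The formulas show that $f'$ and $\xi$ vanish on $Y$, where $f=h=0$, and on $\Sigma$, where $g=s=h=0$. Conversely, one has
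\[
g\xi+sf'\ =\ h^k(\ell'g+\ell s)\ =\ h^{2k}.
\]
At a common zero of $f'$ and $\xi$ we thus have $h=0$, and then $f^{2k-1}g=f^{2k-1}s=0$. Either $f=0$ and the point lies on $Y$, or $g=s=0$ and it lies on $\Sigma$. This proves the claim.

Finally, $\xi$ is a section of an ample line bundle, so a power of it extends to a section $h'$ on $V$. This has positive degree and positive slope, and $Z(f',h')=Y\cup\Sigma$.
\end{proof}

The following lemma is where the hypothesis that $\Sigma$ meets $Y$ is used.

\begin{lemma}
\label{lemma:vanish}
Let $Y\subset V$ be a curve that has a defining pair, and let $\Sigma\not\subset Y$ be a cross-section that meets $Y$. Then $Y$ has a defining pair $f,h$ such that $h$ vanishes on $\Sigma$, and the slope of $f$ is greater than that of $h$.
\end{lemma}

\begin{proof}
Start with a defining pair $f_1,f_2$, where $f_i$ is a section of $L_i\colonequals\calO(m,A_i)$. We first make the slopes different. If they are equal, take powers so that $\deg A_1=\deg A_2>2\gamma+1$, and apply Lemma~\ref{lemma:twist} with $\deg C=\deg A_1+2\gamma+1$; the sections $\alpha_i$ exist by (a). We may thus assume that $f_1$ has greater slope than $f_2$.

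If $f_2$ vanishes identically on $\Sigma$, then $f_1$ does not. In that case replace $f_2$ by $f_2^N+af_1$, where $N\gg0$ and $a$ is a section of $L_2^N\otimes L_1^{-1}$ that is not identically zero on $\Sigma$. After taking powers again, we have
\[
\deg A_1>\deg A_2>0\qquad\text{and}\qquad f_2|_\Sigma\neq0.
\]

Identify $\Sigma$ with $B$. Write the divisor of $f_2|_\Sigma$ as $E=E_0+E_1$, where $E_0$ has support $\Sigma\cap Y$ and $E_1$ is disjoint from $Y$. Then $f_1$ is nilpotent on $E_0$ and a unit on $E_1$. Fix a point $p\in\Sigma\cap Y$, and set $c\colonequals\deg E+2\gamma$.

Let $N$ be a large integer. Set $e\colonequals N\deg(L_1|_\Sigma)+c-\deg E_0$, which is positive, and
\[
P\colonequals\calO_B(E_0+ep)\otimes(L_1|_\Sigma)^{-N},\qquad C\colonequals A_1^N\otimes P.
\]
Then $\deg P=c$, and $\calO(Nm,C)|_\Sigma$ has a section $\delta$ with divisor $E_0+ep$. All the zeros of $\delta$ lie on $Y$. We shall construct $f$ with $f|_\Sigma=\delta$.

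By (a), there is a section $\alpha_1$ of $P=C\otimes A_1^{-N}$ that is a unit on $E_0$ and equals $\delta/f_1^N$ on $E_1$. Its divisor $T$ has degree $c$ and is disjoint from $E$. For large $N$, one has
\[
\deg(C\otimes A_2^{-N})\ =\ c+N(\deg A_1-\deg A_2)\ \ge\ c+2\gamma,
\]
so there is a section $\alpha_2$ of $C\otimes A_2^{-N}$ that equals $\delta/f_2^N$ on $T$. As $\delta$ is a unit on $T$, the sections $\alpha_1$ and $\alpha_2$ have no common zero. By construction,
\[
u\ \colonequals\ \frac{\delta-\alpha_2f_2^N}{\alpha_1}
\]
is a regular section of $L_1^N|_\Sigma$. It equals $f_1^N$ on $E_1$, while both $u$ and $f_1^N$ are zero on $E_0$ once $N\ge\deg E_0$. Hence $u=f_1^N$ on $E$.

Apply Lemma~\ref{lemma:glue} to $L_1$, to $\Sigma$, and to the zero scheme of $f_2$; none of these depends on $N$. For large $N$, we get a section $\tilde f_1$ of $L_1^N$ that equals $u$ on $\Sigma$, and equals $f_1^N$ on the zero scheme of $f_2$. Thus $Z(\tilde f_1,f_2^N)=Y$, and
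\[
f\ \colonequals\ \alpha_1\tilde f_1+\alpha_2f_2^N
\]
restricts to $\delta$ on $\Sigma$.

Let $W$ be the zero scheme of $f$. Lemma~\ref{lemma:twist} gives a section $\xi$ of $\calO(Nm,C')|_W$ with zero set $Y$, where $C'=A_2^N\otimes P^{-1}$. For large $N$ we have $0<\deg C'<\deg C$. The scheme $W\cap\Sigma$ is the divisor of $\delta$, so it is supported on $Y$, and $\xi$ is nilpotent on it. By Lemma~\ref{lemma:glue}, there is a section $h$ on $V$ that restricts to a power of $\xi$ on $W$, and to zero on $\Sigma$. The pair $f,h$ is as required.
\end{proof}

To start the induction, we need one component with a defining pair.

\begin{lemma}
\label{lemma:start}
Let $X\subset\PP^3$ be a nonempty curve, no component of which lies in a plane. Then there is a family of planes for which $\pi^{-1}(X)$ is a union of cross-sections, one of which has a defining pair.
\end{lemma}

\begin{proof}
Let $\nu\colon B\to\PP^3$ be the normalization of a component of $X$. Set $\calL\colonequals\nu^*\calO(-1)\subset\calO_B^4$ and $\calQ\colonequals\calO_B^4/\calL$. Choose points $o_1,\dots,o_4$ of $B$ whose images span $\PP^3$, and a basis of $\FF^4$ representing these images. The $i$-th basis vector gives a section of $\calQ$ that vanishes at $o_i$. Hence there is a surjection
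\[
M_1\oplus\dots\oplus M_4\to\calQ,\qquad\text{where }M_i\colonequals\calO_B(o_i).
\]
Pull everything back to a cover of degree two, so that $\deg M_i=2$, and choose a line bundle $A$ of degree one. By (d), after a further pullback we have $M_i\otimes A^{-1}\cong\psi_i^*\calO(3)$ for nonconstant morphisms $\psi_i\colon B\to\PP^1$, and still $\deg A>0$.

Choose $b_1,\dots,b_4\in B$ having distinct images under $\nu$ and under each $\psi_i$. A binary cubic takes arbitrary values at four points. It follows that $\calQ\otimes A^{-1}$ is globally generated, and that its sections take arbitrary values at $b_1,\dots,b_4$. Since it has rank three and $B$ is a curve, two general sections are everywhere independent. They define a subbundle $A\oplus A\subset\calQ$; let $\calS\subset\calO_B^4$ be its inverse image. The planes $\Pi_{b_j}$ are general planes through the four distinct points $\nu(b_j)$, so they have no common point. Thus $\calS$ is a family of planes. As $\calS/\calL\cong A\oplus A$, the cross-section given by $\calL$ is cut out by two sections of $\calO(1,A)$. These form a defining pair, and the cross-section lies in $\pi^{-1}(X)$.

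Finally, pass to a cover of $B$ over whose function field all points of the generic fiber of $\pi^{-1}(X)\to B$ are rational. No component of $\pi^{-1}(X)$ lies in a fiber of $\rho$, since its image would be a component of $X$ lying in a plane. Every component is therefore a cross-section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cover}]
We first reduce to the case where no component of $X$ lies in a plane. Choose coordinates $x_0,\dots,x_3$ such that no two of them vanish at the same point of $X$. Let $q>\deg X$ be a prime other than the characteristic, and let $\theta$ be the endomorphism of $\PP^3$ that raises each coordinate to the $q$-th power.

Let $K$ be the function field of a component of $X$. For $i=1,2,3$, at a zero of $x_i$ on the normalization of that component, the function $x_i/x_0$ has order between $1$ and $q-1$, while the other two ratios are units. The three ratios are thus independent in $K^\times/(K^\times)^q$. By Kummer theory, any $q$-th roots of them, together with $1$, are linearly independent over $K$. Hence no component of the connected curve $\theta^{-1}(X)$ lies in a plane. It suffices to prove the theorem for this curve, so we replace $X$ by $\theta^{-1}(X)$.

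Take a family of planes as in Lemma~\ref{lemma:start}. Since $\pi^{-1}(X)$ is connected, its components can be ordered as $\Sigma_1,\dots,\Sigma_d$, such that $\Sigma_1$ has a defining pair and each later one meets the union of its predecessors. These properties are preserved by covers of $B$. Applying Proposition~\ref{proposition:adjoin} to $\Sigma_2,\dots,\Sigma_d$ in turn, we obtain a family of planes for which $\pi^{-1}(X)$ has a defining pair $f_1,f_2$.

Taking powers, we may assume that $f_i$ is a section of $\calO(m,A_i)$, with $\deg A_i>2\gamma$. Apply Lemma~\ref{lemma:twist} with $C=A_1\otimes A_2$; the sections $\alpha_i$ exist by (a). Then $C'$ is trivial. We get $\pi^{-1}(X)=Z(f,h)$, where $f$ is a section of an ample line bundle $L$, and $h$ is a section of $\pi^*\calO(m')$ for some $m'\ge1$. Let $D_2$ be the divisor of $h$.

Choose $N$ such that $L^N\otimes\pi^*\calO(-m')$ is very ample. Consider the linear system spanned by $f^N$ and the products $ah$, where $a$ runs through the sections of this bundle. Its base locus is the curve $\pi^{-1}(X)$, and it embeds the complement of $D_2$. By Bertini's theorem, a general member $f^N+ah$ defines an irreducible divisor $D_1$. This divisor is ample, and $D_1\cap D_2=\pi^{-1}(X)$.
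\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:normalization}]
Let $X$ be the curve, and take $\pi$, $D_1$, and $D_2$ as in Theorem~\ref{theorem:cover}. Then $T\colonequals\pi(D_1)$ is an irreducible surface containing $X$; let $F$ be its equation. The induced morphism of normalizations $D_1^\nu\to T^\nu$ is finite and surjective. The equation of $D_2$ gives a section of the pullback of $\calO(m)$ to $D_1^\nu$, whose zero set is the full inverse image of $X$. The zero set of its norm is the image of this set. The norm is therefore a section $G$ of a positive power of $\calO(1)$ on $T^\nu$, vanishing exactly on the inverse image of $X$. Since
\[
S\ =\ \bigoplus_{j\ge0}H^0(T^\nu,\calO(j)),
\]
the homogeneous ideals $GS$ and $IS$ have the same radical.
\end{proof}

We turn to consequences. The first is a version of the second vanishing theorem in terms of equations.

\begin{corollary}
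\label{corollary:equivalence}
For a proper closed subset $X$ of $\PP^3$, the following are equivalent:
\begin{enumerate}
\item $X$ is connected and of positive dimension;
\item on some smooth finite cover of $\PP^3$, the inverse image of $X$ is the intersection of two ample divisors;
\item some finite cover of $\PP^3\smallsetminus X$ is a union of two affine open sets;
\item $\cd(\PP^3\smallsetminus X)\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). If $X$ is a curve, then (2) is Theorem~\ref{theorem:cover}. Otherwise, write $X=T\cup C$, where $T$ and $C$ are the unions of the components of dimension two and one respectively. Let $C_0$ be a curve cut on $T$ by a surface through the finite set $T\cap C$. Being a complete intersection, $C_0$ is connected, and hence so is $C\cup C_0$. Apply Theorem~\ref{theorem:cover} to $C\cup C_0$, and add $\pi^*T$ to both divisors. This gives (2).

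Clearly (2) implies (3). Cohomological dimension is unchanged by finite surjective morphisms \cite[Proposition~1.1]{CDAV}, so (3) implies (4). Lastly, (4) implies (1) by Theorem~\ref{theorem:hartshorne}.
\end{proof}

In any projective space, a connected curve is defined by the expected number of homogeneous equations, provided that one normalizes after imposing each of them. Below, the normalization of a ring means that of its reduced quotient.

\begin{corollary}
\label{corollary:Pn}
Let $R_0$ be the homogeneous coordinate ring of $\PP^n$, where $n\ge3$, and let $I$ be the ideal of a connected curve. Then there exist graded rings $R_1,\dots,R_{n-2}$, and homogeneous elements $F_i\in\sqrt{IR_{i-1}}$ for $1\le i\le n-1$, such that $R_i$ is the normalization of $R_{i-1}/(F_i)$ for $i\le n-2$, and
\[
\sqrt{IR_{n-2}}\ =\ \sqrt{F_{n-1}R_{n-2}}.
\]
\end{corollary}

\begin{proof}
The case $n=3$ is Theorem~\ref{theorem:normalization}, so let $n\ge4$. The secant variety of the curve $X$ has dimension at most three. For general coordinates, the projection given by $x_0,\dots,x_3$ is therefore defined and injective on $X$, and birational on each component. Apply Theorem~\ref{theorem:normalization} to the image of $X$, and take $F_1=F$ and $F_2=G$. Then
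\[
R_1=S[x_4,\dots,x_n]\qquad\text{and}\qquad R_2=\prod_jS_j[x_4,\dots,x_n],
\]
where the $S_j$ are the normalizations of the quotients of $S$ by the minimal primes of $G$.

Each $S_j$ is a normal domain, finite over the coordinate ring of the projection of a component of $X$. The coordinate ring of the component itself is finite and birational over the latter, so it embeds in $S_j$. Let $u_{kj}\in S_j$ be the image of $x_k$, and set $u_k\colonequals(u_{kj})_j$. As the projection is injective on the affine cone over $X$, a point of $\Spec R_2$ maps into this cone if and only if $x_k=u_k$ for all $k\ge4$. Take $F_{k-1}\colonequals x_k-u_k$ for $4\le k\le n$. The successive quotients are polynomial rings over $\prod_jS_j$, so they are already normal.
\end{proof}

For a local complete intersection curve $X$, it is shown in \cite[Theorem~1.2]{BBLSZ2} that $H^0(X_t,\calO_{X_t}(j))=0$ for $j<-ct$, with $c$ independent of $t$. By \cite[Example~4.1]{BBLSZ2}, one cannot always take $c=0$. For space curves, both the constant and the hypothesis on the singularities can be removed by adjusting the thickenings within a linear range:

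\begin{corollary}
\label{corollary:thickenings}
Let $X$ be a closed subscheme of $\PP^3$ supported on a connected curve. Then there exists an integer $a$ such that, for each $t\ge1$, there is a closed subscheme $X'$ with $X_t\subset X'\subset X_{at}$ and
\[
H^0(X',\ \calO_{X'}(j))=0\qquad\text{for all }j<0.
\]
\end{corollary}

\begin{proof}
Take $\pi$, $D_1$, and $D_2$ as in Theorem~\ref{theorem:cover}. Let $W_s$ be the complete intersection of $sD_1$ and $sD_2$, with ideal sheaf $\calJ_s$. Fujita's theorem \cite{Fujita} says that, for $D$ ample and $s\gg0$, the higher cohomology of $\omega_V(sD)\otimes P$ vanishes for all nef line bundles $P$. Apply this with $D$ equal to $D_1$, $D_2$, and $D_1+D_2$. By Serre duality and the Koszul complex, there is an integer $s_0\ge1$ such that
\[
H^0(W_s,\ \pi^*\calO(j)|_{W_s})=0\qquad\text{for }s\ge s_0\text{ and }j<0.
\]
The same vanishing holds for the scheme-theoretic image of $W_s$, since its structure sheaf embeds in $\pi_*\calO_{W_s}$.

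Choose $e$ with $\calJ_1^e\subset\calI\calO_V$ and $\calI^e\calO_V\subset\calJ_1$. By the Artin--Rees lemma, there is an integer $r\ge0$ with $\calO_{\PP^3}\cap\calI^{t+r}\pi_*\calO_V\subset\calI^t$ for all $t$. For $s\colonequals s_0+e(t+r)$, one has
\[
\calI^{2es}\calO_V\ \subset\ \calJ_s\ \subset\ \calI^{t+r}\calO_V.
\]
The image $X'$ of $W_s$ therefore lies between $X_t$ and $X_{2es}$, and $2es$ is bounded by a fixed multiple of $t$.
\end{proof}

\begin{remark}
Hartshorne and Polini \cite{HP} study necessary conditions for a space curve $X$ to be a set-theoretic complete intersection. One of these is that $T\smallsetminus X$ be affine for some surface $T\supset X$. By \cite[\S5]{HP}, this is equivalent to the equation of $T$ acting surjectively on $H^2_I(R)$. The surface in Theorem~\ref{theorem:normalization} has this property, since $T\smallsetminus X$ has affine normalization. The conclusion of the theorem is stronger: for instance, a twisted cubic on a smooth quadric has affine complement, but is not the support of a hypersurface section of that quadric.
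\end{remark}

\begin{remark}
\label{remark:limits}
The results here do not decide whether $X$ is the intersection of two surfaces in $\PP^3$ itself. The divisors $D_i$ need not descend to $\PP^3$, and the element $G$ need not have a power in $R/(F)$. We have also not shown that both divisors can be taken in $|\pi^*\calO(m)|$, nor that Theorem~\ref{theorem:cover} holds with $n-1$ divisors in $\PP^n$. For $n\ge4$, we prove only Corollary~\ref{corollary:Pn}.
\end{remark}

\section{Examples}

For some special curves, the surface in Theorem~\ref{theorem:normalization} can be taken to be a cone.

\begin{example}
\label{example:quartic}
Let $X$ be the rational quartic $(x:y:z:w)=(s^4:s^3t:st^3:t^4)$, and set $F\colonequals y^3-x^2z$; compare \cite[\S5]{HP}. The normalization of $R/(F)$ is
\[
S=\FF[x,y,v,z,w],\qquad\text{where }(x,y,v,z)=(a^3,\ a^2b,\ ab^2,\ b^3)
\]
for indeterminates $a$ and $b$. The normalization map is bijective, and the inverse image of $X$ is given by $aw=b^4$. One may therefore take
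\[
G\ \colonequals\ (aw-b^4)^3\ =\ xw^3-3yzw^2+3vz^2w-z^4.
\]
In characteristic $p>0$, the element $G^p$ lies in $R/(F)$, which recovers a case of \cite{Hartshorne:p}. In characteristic zero no power of $G$ does so, since each has a term of degree one in $a$.

A general cone does not work in this way. Suppose that $X$ is smooth and connected, and that projection from a point outside $X$ is birational on $X$ but identifies distinct points $x_1$ and $x_2$. In the normalization of the cone, the ruling corresponding to $x_1$ contains a point that maps to $x_2$. This is an isolated point of the inverse image of $X$, so that inverse image is not defined by one equation.
\end{example}

Connectedness is needed in both theorems, and Proposition~\ref{proposition:adjoin} needs the cross-section to meet the curve:

\begin{example}
\label{example:disconnected}
Let $X$ be a disconnected curve in $\PP^3$. By Corollary~\ref{corollary:equivalence}, its inverse image is not the intersection of two ample divisors on any finite cover. The conclusion of Theorem~\ref{theorem:normalization} fails as well: an ample divisor on a normal irreducible projective surface is connected, so it cannot map onto $X$. Similarly, a curve with a defining pair is connected, so the conclusion of Proposition~\ref{proposition:adjoin} is false when $\Sigma$ is disjoint from $Y$.
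\end{example}

In higher dimension, connectedness is no longer enough:

\begin{example}
\label{example:surface}
Let $X$ be an abelian surface in complex $\PP^4$, and set $U\colonequals\PP^4\smallsetminus X$. Since $H^1(X,\QQ)$ injects into $H^2_c(U,\QQ)$, Poincar\'e duality gives $H^6(U,\QQ)\neq0$. By transfer, this group injects into the cohomology of any smooth finite cover of $U$. A union of two smooth affine open sets of dimension four has no cohomology above degree five. Hence the inverse image of $X$ is not the intersection of two ample divisors on any smooth finite cover of $\PP^4$.
\end{example}

\end{document}
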